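\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{The second term of the absolute bound\\ for association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(m,s)$ be the largest size of a symmetric association scheme of class $s$ with a faithful primitive idempotent of rank $m$. The absolute bound of Delsarte--Goethals--Seidel gives the leading term $m^s/s!$ of $N(m,s)$. Neumaier and Nozaki--Suda lowered the next term under conditions on the Krein parameters.

We determine that term for every $s\geq 33$, by proving $N(m,s)=\binom{m+1}{s}+O(m^{s-2})$. The proof rests on new inequalities for the multiplicities of $Q$-polynomial schemes. We also obtain two sharp bounds. If $s\geq 3$, $q_{1,1}^1\notin\{0,q_{1,1}^2\}$ and $m$ is large, then the Johnson scheme is the only $Q$-polynomial scheme with at least $\binom{m+1}{s}$ vertices. If the spherical embedding has strength $3$, then $m_i\leq\binom mi$ for $i\leq (m+3)/2$.
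\end{abstract}

\section{Introduction}
Let $X$ be a finite subset of a sphere centered at the origin of $\mathbb{R}^m$. It is an $s$-distance set if exactly $s$ inner products occur between its distinct points. It is a $t$-design if polynomials of degree at most $t$ have the same mean on $X$ as on the sphere, and the largest such $t$ is its strength. Write $h_i$ for the dimension of the space of harmonic forms of degree $i$ in $m$ variables. By Delsarte, Goethals and Seidel \cite{DGS}, an $s$-distance set satisfies $t\leq 2s$ and
\begin{equation}\label{abs}
|X|\leq h_0+h_1+\cdots+h_s.
\end{equation}

A primitive idempotent of rank $m$ of a symmetric association scheme maps the vertices to a sphere in $\mathbb{R}^m$. We call it faithful if this map is injective. Let $N(m,s)$ be the largest size of a scheme of class $s$ having such an idempotent. Then \eqref{abs} bounds $N(m,s)$, and is dual to the Moore bound for graphs \cite{Nozaki}. In the other direction, for $m+1\geq 2s$ the Johnson scheme $J(m+1,s)$ gives
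\begin{equation}\label{johnson}
N(m,s)\geq\binom{m+1}{s}=\sum_{i=0}^s h_i-(s-1)h_{s-1}+O(m^{s-2}).
\end{equation}
Here and below, implied constants depend only on $s$.

Neumaier \cite{Neumaier} showed that $h_1$ can be subtracted from \eqref{abs} when $s=2$ and $q_{1,1}^1\neq0$. Nozaki and Suda \cite{NS} extended this in two ways. They subtracted $h_{t-s+1}$ for $s$-distance sets with $s-1\leq t\leq 2s-2$. They also subtracted $h_{s-1}+O(m^{s-2})$ for $Q$-polynomial schemes with $q_{1,i}^i\ne0$ for some $i<s$. Thus these bounds save at most one copy of $h_{s-1}$, whereas the Johnson scheme falls short of \eqref{abs} by $s-1$ copies.

We show that the Johnson scheme gives the true coefficient when $s$ is large. First, every $Q$-polynomial scheme of class $s$ with first multiplicity $m$ and strength $t$ satisfies
\begin{equation}\label{intro1}
|X|\leq\sum_{i=0}^s h_i-\binom{s-1}{\lfloor t/2\rfloor}h_{s-1}+O(m^{s-2}).
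\end{equation}
The binomial coefficient is at least $s-1$ unless $t\geq 2s-2$, and a $3$-adic argument shows that $t\geq2s-2$ forces $s\leq32$ when $m\geq3$. This yields our main result, which assumes nothing about the Krein parameters:
\begin{equation}\label{intro2}
N(m,s)=\binom{m+1}{s}+O(m^{s-2})\qquad\text{for every } s\geq33.
\end{equation}

In two cases we obtain sharp bounds for $Q$-polynomial schemes. If $s\geq3$, $q_{1,1}^1\notin\{0,q_{1,1}^2\}$, and $m$ is large in terms of $s$, then
\begin{equation}\label{intro3}
|X|\leq\binom{m+1}{s},
\end{equation}
with equality only for the Johnson scheme. If $t=3$, then the multiplicities satisfy
\begin{equation}\label{intro4}
m_i\leq\binom mi\qquad\text{for } i\leq\min\{s,(m+3)/2\}.
\end{equation}
Hypercubes and the dual Golay code attain \eqref{intro4}. We have not removed the error term from \eqref{intro2}, and we do not treat $s$-distance sets that carry no scheme.

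Greaves and Zhu \cite{GZ} recently used quantum entropy to prove that the multiplicities of a $Q$-polynomial scheme are log-concave. Our method is also related to quantum information. We attach to the scheme a subproduct system of symmetric tensors in the sense of \cite{SS}, and read $1/m_i$ as the squared norm of a reduced density matrix. The resulting inequalities are of the same kind as the nonnegativity of quantum weight enumerators; see \cite{KT} for those of symmetric powers.

\section{Preliminaries}
\subsection{Cometric association schemes}
We refer to \cite{BI} for the basic theory. Let $(X,\mathcal{R})$ be a scheme of class $s\geq2$ which is $Q$-polynomial with respect to $E_0,\ldots,E_s$. Let $W_i$ be the column space of $E_i$, and put $m_i=\dim W_i$. We always assume $m=m_1\geq3$. With the usual notation $a_i^*=q_{1,i}^i$, $b_i^*=q_{1,i+1}^i$, $c_i^*=q_{1,i-1}^i$, we have $b_{i-1}^*m_{i-1}=c_i^*m_i$ and
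\begin{equation}\label{rec}
|X|E_1\circ E_i=c_{i+1}^*E_{i+1}+a_i^*E_i+b_{i-1}^*E_{i-1},
\end{equation}
where $E_{-1}=E_{s+1}=0$.

We place $X$ in $V=\mathbb{R}^m$ so that $(x,y)=|X|(E_1)_{xy}$. Then $X$ is an $s$-distance set on the sphere $(x,x)=m$. Its strength $t$ is at least $2$, and is called the strength of the scheme. For $i\leq s$, equation \eqref{rec} gives
\begin{equation}\label{power}
\frac1{|X|}\bigl((x,y)^i\bigr)_{x,y\in X}=\sum_{j=0}^i f_{i,j}E_j,\qquad f_{i,j}\geq0,
\end{equation}
with $f_{i,i}=c_1^*\cdots c_i^*>0$ and $f_{i,i-1}=f_{i-1,i-1}(a_0^*+\cdots+a_{i-1}^*)$. The polynomials of degree at most $i$ restrict on $X$ to $W_0\oplus\cdots\oplus W_i$. In particular, $m_i=h_i$ for $2i\leq t$.

\begin{theorem}[{\cite[Theorem 3.1]{Suda}}]\label{suda}
The set $X$ is a $t$-design if and only if $a_i^*=0$ for $i\leq\lfloor (t-1)/2\rfloor$ and $c_j^*=mj/(m+2j-2)$ for $j\leq\lceil (t-1)/2\rceil$.
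\end{theorem}

\begin{theorem}[\cite{Nozaki}]\label{large}
Let $E$ be a faithful primitive idempotent of rank $m$ of a symmetric scheme of class $s$. If the scheme has more than $h_0+\cdots+h_{s-1}$ vertices, then it is $Q$-polynomial with $E_1=E$.
\end{theorem}

\subsection{Symmetric tensors}
Let $S_i\subset V^{\otimes i}$ be the space of symmetric tensors, of dimension $n_i=\binom{m+i-1}{i}$. We identify $T\in S_i$ with the form $(T,\xi^{\otimes i})/\sqrt{i!}$ in $\xi_1,\ldots,\xi_m$. Then multiplication by $\xi_u$ is adjoint to $\partial_u=\partial/\partial\xi_u$, and contraction with the $u$-th unit vector is $\partial_u/\sqrt i$. Harmonic forms correspond to traceless tensors. Let $H_i$ be the orthogonal projection onto them.

Operators on $S_i$ are extended by zero to $V^{\otimes i}$. For operators we use the trace inner product $\langle\ ,\ \rangle$ and its norm $\|\ \|$. An operator $A$ on $V\otimes V^{\otimes(i-1)}$ is a block matrix $(A_{uv})_{1\leq u,v\leq m}$. Its partial trace and partial transpose are
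\[
\Tr A=\sum_u A_{uu},\qquad A^\Gamma=(A_{vu})_{u,v}.
\]
The map $\Gamma$ is an orthogonal involution. We call $A$ fully symmetric if its entries are invariant under all permutations of the $2i$ indices; then $A^\Gamma=A$. For an operator on $S_i$ we have $A_{uv}=\partial_uA\xi_v/i$. Since the harmonic forms of each degree are irreducible under $O(m)$,
\begin{equation}\label{trH}
\Tr (H_i/h_i)=H_{i-1}/h_{i-1}.
\end{equation}

Give $\mathbb{R}^X$ the inner product $|X|^{-1}\sum_x w(x)w'(x)$, and define
\[
\varphi_i:\mathbb{R}^X\to S_i,\qquad \varphi_i(w)=\frac1{|X|}\sum_{x\in X}w(x)x^{\otimes i}.
\]
Then $\varphi_i^*\varphi_i$ is the matrix \eqref{power}. Hence the spaces $\varphi_i(W_j)$ are mutually orthogonal. They vanish for $j>i$, and have dimension $m_j$ when $f_{i,j}>0$. The operator
\[
T_i=\varphi_i\varphi_i^*=\frac1{|X|}\sum_{x\in X}x^{\otimes i}\,{}^t(x^{\otimes i})
\]
is fully symmetric. It acts as $f_{i,j}$ on $\varphi_i(W_j)$, and as zero on the orthogonal complement of these spaces. Put $U_i=\varphi_i(W_i)$, and let $P_i$ be the orthogonal projection onto $U_i$.

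\begin{lemma}\label{trP}
For $1\leq i\leq s$, the space $U_i$ consists of harmonic forms, and
\[
\Tr(P_i/m_i)=P_{i-1}/m_{i-1}.
\]
In particular, $m_i\leq h_i$ and $\partial_uU_i\subset U_{i-1}$.
\end{lemma}
\begin{proof}
Contracting two indices of $\varphi_i(w)$ gives $m\varphi_{i-2}(w)$, which is zero for $w\in W_i$. Next, $P_i=f_{i,i}^{-1}\varphi_iE_i\varphi_i^*$. By \eqref{rec},
\[
\Tr P_i=f_{i,i}^{-1}\varphi_{i-1}(|X|E_1\circ E_i)\varphi_{i-1}^*
=\frac{b_{i-1}^*}{c_i^*}P_{i-1}=\frac{m_i}{m_{i-1}}P_{i-1}.\qedhere
\]
\end{proof}

\section{Bounds on the multiplicities}
Throughout this section we put $k=\lfloor t/2\rfloor+1$, so that $P_i=H_i$ for $i<k$. We first show that $m_k$ is considerably smaller than $h_k$. We then show that this loss is multiplied in higher degrees.

\begin{lemma}\label{gap}
If $k\leq s$, then $h_k-m_k\geq\binom{m+k-3}{k-1}$.
\end{lemma}
\begin{proof}
Put $M=\binom{m+k-3}{k-1}$. Then
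\begin{equation}\label{hM}
h_{k-1}=\frac{m+2k-4}{m+k-3}M,\qquad h_k=\frac{m+2k-2}{k}M.
\end{equation}

Suppose $t=2k-2$. By Theorem \ref{suda}, $a_{k-1}^*>0$, so $f_{k,k-1}>0$. Thus $\varphi_k(W_{k-1})$ has dimension $h_{k-1}\geq M$. It is orthogonal to $U_k$, and it is harmonic because $\varphi_{k-2}(W_{k-1})=0$. This proves the lemma in this case.

Suppose $t=2k-1$. Let $Y$ be $T_k$ minus the mean of $x^{\otimes k}\,{}^t(x^{\otimes k})$ over the sphere. Then $Y$ is fully symmetric, and $Y\neq0$ since $X$ is not a $2k$-design. All its contractions vanish, so $Y=H_kYH_k$. The design property also gives $H_k\varphi_k(W_j)=0$ for $j<k$. Therefore $Y=f_{k,k}P_k-\gamma H_k$ for a scalar $\gamma$. Put
\[
Q=H_k-P_k,\qquad r=h_k-m_k,\qquad \varepsilon=r/h_k.
\]
As $\tr Y=0$, we have $Y=-f_{k,k}(Q-\varepsilon H_k)$, and so $r>0$. Since $Q-\varepsilon H_k$ is fixed by $\Gamma$ and is orthogonal to $H_k$,
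\begin{equation}\label{QQ}
\langle Q,Q^\Gamma\rangle=\|Q-\varepsilon H_k\|^2+\varepsilon^2\langle H_k,H_k^\Gamma\rangle
=r-\varepsilon^2\langle H_k,H_k-H_k^\Gamma\rangle.
\end{equation}

For a harmonic form $p$ of degree $k-1$, we have $H_k(\xi_vp)=\xi_vp-(\xi,\xi)\partial_vp/(m+2k-4)$. Hence
\[
\bigl((H_k)_{uv}-(H_k)_{vu}\bigr)p=\frac{m+2k-2}{k(m+2k-4)}(\xi_v\partial_u-\xi_u\partial_v)p.
\]
A harmonic form $\psi$ of degree $k$ and norm $1$ satisfies
\[
\frac1k\sum_{u,v}\bigl(\partial_u\psi,(\xi_v\partial_u-\xi_u\partial_v)\partial_v\psi\bigr)=k-1.
\]
Summing over an orthonormal basis, we obtain
\begin{equation}\label{HH}
\langle H_k,H_k-H_k^\Gamma\rangle=\frac{(k-1)(m+2k-2)}{k(m+2k-4)}h_k.
\end{equation}

Now regard an orthonormal basis of the range of $Q$ as $m\times m^{k-1}$ matrices $B_1,\ldots,B_r$. By \eqref{trH} and Lemma \ref{trP}, $\sum_i{}^tB_iB_i=\Tr Q=(r/h_{k-1})H_{k-1}$. Thus
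\[
\langle Q,Q^\Gamma\rangle=\sum_{i,j}\tr\bigl((B_i\,{}^tB_j)^2\bigr)\leq\sum_{i,j}\|B_i\,{}^tB_j\|^2=\|\Tr Q\|^2=\frac{r^2}{h_{k-1}}.
\]
Together with \eqref{hM}--\eqref{HH}, this gives
\[
\frac1r\leq\frac{m+k-3}{(m+2k-4)M}+\frac{k-1}{(m+2k-4)M}=\frac1M.\qedhere
\]
\end{proof}

For $0\leq j\leq i$, define
\[
\kappa(i,j)=\frac{i(i-1)\cdots(i-j+1)}{(m+i)(m+i+1)\cdots(m+i+j-1)}.
\]

\begin{lemma}\label{mono}
There are nonnegative numbers $w_0=1,w_1,\ldots,w_s$ such that
\[
\frac{n_i}{m_i}=\sum_{j=0}^i w_j\,\kappa(i,j)\qquad(0\leq i\leq s).
\]
The same holds, with other nonnegative numbers, if $m_i$ is replaced by $h_i$.
\end{lemma}
\begin{proof}
Let $\mathcal{E}_i={\rm End}(S_i)$. Define $L:\mathcal{E}_i\to\mathcal{E}_{i-1}$ by $LA=\sum_u\partial_uA\xi_u=i\Tr A$. Its adjoint is $L^*A=\sum_u\xi_uA\partial_u$. From $\partial_u\xi_v=\delta_{uv}+\xi_v\partial_u$ we get $LL^*-L^*L=m+2i$ on $\mathcal{E}_i$. Hence, for $A\in\mathcal{E}_j$ with $LA=0$ and for $i>j$,
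\[
L(L^*)^{i-j}A=(i-j)(m+i+j-1)(L^*)^{i-j-1}A.
\]
Put $\mathcal{E}_{i,j}=(L^*)^{i-j}(\mathcal{E}_j\cap\ker L)$. Since $\mathcal{E}_i=(\mathcal{E}_i\cap\ker L)\oplus L^*\mathcal{E}_{i-1}$, the spaces $\mathcal{E}_{i,j}$ with $0\le j\le i$ span $\mathcal{E}_i$. They are orthogonal, because $L^*L$ acts on them by the distinct scalars $(i-j)(m+i+j-1)$.

Let $A_{i,j}$ be the component of $P_i/m_i$ in $\mathcal{E}_{i,j}$. Lemma \ref{trP} gives $LA_{i,j}=iA_{i-1,j}$ for $j<i$, so
\[
(i-j)(m+i+j-1)\|A_{i,j}\|^2=i^2\|A_{i-1,j}\|^2.
\]
As $n_i/n_{i-1}=(m+i-1)/i$, the number $w_j=n_i\|A_{i,j}\|^2/\kappa(i,j)$ does not depend on $i\geq j$. The formula follows from $\sum_j\|A_{i,j}\|^2=\|P_i/m_i\|^2=1/m_i$. For the last assertion, use \eqref{trH} in place of Lemma \ref{trP}.
\end{proof}

\begin{theorem}\label{mult}
For $k\leq i\leq s$,
\begin{align*}
\frac{n_i}{m_i}&\geq1+\frac{h_k-m_k}{n_k}\cdot\frac{\kappa(i,k)}{\kappa(k,k)}\\
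&\geq1+\frac{k(m-1)}{(m+k-1)(m+k-2)}\binom ik\prod_{j=0}^{k-1}\frac{m+k+j}{m+i+j}.
\end{align*}
\end{theorem}
\begin{proof}
Since $m_j=h_j$ for $j<k$, the two expansions in Lemma \ref{mono} have the same coefficients $w_0,\ldots,w_{k-1}$. Comparing them in degree $k$, we find
\[
w_k\kappa(k,k)\geq\frac{n_k}{m_k}-\frac{n_k}{h_k}\geq\frac{h_k-m_k}{n_k}.
\]
The first inequality now follows from $n_i/m_i\geq1+w_k\kappa(i,k)$, and the second from Lemma \ref{gap}.
\end{proof}

\begin{corollary}\label{second}
Every $Q$-polynomial scheme of class $s$ with strength $t$ satisfies \eqref{intro1}.
\end{corollary}
\begin{proof}
If $t=2s$, this follows from \eqref{abs}. Otherwise $k\leq s$, and Theorem \ref{mult} gives $n_s/m_s\geq1+k\binom sk/m+O(m^{-2})$. Therefore
\[
m_s\leq h_s-\binom{s-1}{k-1}h_{s-1}+O(m^{s-2}).
\]
Add the inequalities $m_i\leq h_i$ for $i<s$.
\end{proof}

\begin{remark}
Suppose $s\geq3$ and $a_i^*\neq0$ for some $i\leq s-2$. Then $t\leq2s-4$ by Theorem \ref{suda}. Hence the bounds of \cite[Theorem 4.1]{NS} are not attained in this case once $m$ is large.
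\end{remark}

\section{Bounds on association schemes}
It remains to exclude $t\geq2s-2$. We use the following theorem of Boyvalenkov, Nozaki and Safaei.

\begin{theorem}[\cite{BNS}]\label{rational}
Let $m\geq3$ and $s\geq6$. An $s$-distance set on the unit sphere $S^{m-1}$ with strength at least $2s-2$ has rational inner products.
\end{theorem}

Rationality was also the starting point of Bannai and Damerell \cite{BD} for tight designs. Related $p$-adic arguments for quasi-orthogonal and Jacobi polynomials appear in \cite{SU,ND}. We apply $3$-adic estimates to equations of Stieltjes type (cf.\ \cite[Section 6.7]{Szego}).

\begin{lemma}\label{stieltjes}
Let $X$ be as in Theorem \ref{rational}. Let $A$ be the set of inner products of distinct points, and put $A'=A\setminus\{-1\}$. There is a nonzero $p\in\mathbb{Q}[z]$ of degree at most $2$ with the following property. The set $\Omega$ consisting of $\pm1$ and the zeros of $p$ is disjoint from $A'$, and there are $e_\omega\in\frac12\mathbb{Z}$ such that
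\begin{equation}\label{equil}
\sum_{\beta\in A'\setminus\{\alpha\}}\frac2{\alpha-\beta}=\sum_{\omega\in\Omega}\frac{e_\omega}{\alpha-\omega}\qquad(\alpha\in A').
\end{equation}
\end{lemma}
\begin{proof}
Average $(1-(x,y))g((x,y))$ over $X\times X$. For a suitable positive multiple $\nu(z)$ of $(1-z)(1-z^2)^{(m-3)/2}$ and positive rationals $\lambda_\alpha$, we obtain
\[
\int_{-1}^1g(z)\nu(z)\,dz=\sum_{\alpha\in A}\lambda_\alpha g(\alpha)\qquad(\deg g\leq2s-3).
\]
Thus $F(z)=\int_{-1}^1\nu(y)(z-y)^{-1}dy$ and $F_0(z)=\sum_\alpha\lambda_\alpha(z-\alpha)^{-1}$ differ by $O(z^{1-2s})$ at infinity. Put
\[
\ell(z)=\frac{\nu'}{\nu}=\frac{m-1}{2(z-1)}+\frac{m-3}{2(z+1)}.
\]
Integration by parts shows that $(z^2-1)(F'-\ell F)$ is a constant $K$. With $f=\prod_{\alpha\in A}(z-\alpha)$, it follows that
\[
(z^2-1)(F_0'-\ell F_0)-K=p/f^2
\]
for a polynomial $p$ of degree at most $2$. Letting $z\to\infty$ shows that $K$ is rational, so $p\in\mathbb{Q}[z]$. Near $\alpha\in A'$ we have
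\[
\frac{(z-\alpha)^2p(z)}{(z^2-1)f(z)^2}=-\lambda_\alpha\bigl(1+\ell(\alpha)(z-\alpha)\bigr)+O((z-\alpha)^2).
\]
So $p(\alpha)\neq0$. Taking the logarithmic derivative at $\alpha$ gives
\[
\sum_{\beta\in A\setminus\{\alpha\}}\frac{2}{\alpha-\beta}=\frac{p'(\alpha)}{p(\alpha)}-\frac{m+1}{2(\alpha-1)}-\frac{m-1}{2(\alpha+1)}.
\]
If $-1\in A$, move its term to the right.
\end{proof}

\begin{lemma}\label{adic}
If $m\geq3$ and an $s$-distance set in $S^{m-1}$ has strength at least $2s-2$, then $s\leq32$.
\end{lemma}
\begin{proof}
We may assume $s\geq6$, and we show $|A'|\leq31$. Absolute values of numbers are $3$-adic in this proof, and $x\equiv0\pmod{3^j}$ means $|x|\leq3^{-j}$. The $e_\omega$ lie in $\mathbb{Z}_3$, and the form of \eqref{equil} is preserved by affine changes of the variable.

If $\Omega\subset\mathbb{Q}_3$, put $\Sigma=\Omega$. Otherwise $p$ has conjugate zeros $\omega_1,\omega_2\notin\mathbb{Q}_3$. In that case choose a point $c\in\mathbb{Q}_3$ nearest to them, at distance $\varepsilon$, and put $\Sigma=\{1,-1,c\}$. There are infinitely many choices, so we may take $c\notin A'$. Note that $|x-\omega_i|=\max\{|x-c|,\varepsilon\}$ for $x\in\mathbb{Q}_3$. In both cases, a point of $\mathbb{Q}_3$ is at least as far from $\Omega$ as from $\Sigma$.

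A disc is a set $x+3^j\mathbb{Z}_3$ with $x\in\mathbb{Q}_3$ and $j\in\mathbb{Z}$. It has radius $3^{-j}$, and it splits into three discs, its thirds. Call a disc marked if it meets $\Sigma$. Every element of $A'$ lies in an unmarked third of a marked disc.

We claim that an unmarked disc contains at most one element of $A'$. If not, take a closest pair in it, and normalize the smallest disc containing this pair to be $\mathbb{Z}_3$. Then $A'\cap\mathbb{Z}_3=\{\alpha_1,\ldots,\alpha_j\}$, where $j\in\{2,3\}$ and the $\alpha_i$ are distinct modulo $3$. All other points $\gamma$ of $A'\cup\Omega$ satisfy $|\gamma|\geq3$. Multiply \eqref{equil} at $\alpha_i$ by $\alpha_i$, and sum over $i$. With $e_\gamma=-2$ for $\gamma\in A'$, we get
\[
j(j-1)=\sum_\gamma e_\gamma\sum_i\frac{\alpha_i}{\alpha_i-\gamma}\equiv-\sum_\gamma\frac{e_\gamma}{\gamma}\sum_i\alpha_i\pmod 9.
\]
The right side is divisible by $3$, so $j=3$. Then $3$ divides $\sum_i\alpha_i$, and $6\equiv0\pmod9$. This contradiction proves the claim.

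Call a marked disc $D$ of radius $\rho$ exceptional if two of its thirds are marked, or if $\Omega\not\subset\mathbb{Q}_3$, $c\in D$ and $\rho/3<\varepsilon<3\rho$. Let $D$ be marked and not exceptional. Normalize it to be $\mathbb{Z}_3$, with marked third $3\mathbb{Z}_3$. Then each $\omega\in\Omega$ satisfies $|\omega|\leq1/3$ or $|\omega|\geq3$. Let $j(D)\leq2$ be the number of units in $A'$, and put
\[
e(D)=\sum_{\gamma\in A'\cup\Omega,\ |\gamma|\leq1/3}e_\gamma.
\]
If $j(D)=1$, multiply \eqref{equil} at the unit $\alpha$ by $\alpha$; this gives $e(D)\equiv0\pmod3$. If $j(D)=2$, the two units satisfy $\alpha+\alpha'\equiv0\pmod3$. Hence $\alpha/(\alpha-\gamma)+\alpha'/(\alpha'-\gamma)$ is congruent modulo $9$ to $2$ if $|\gamma|\leq1/3$, and to $0$ if $|\gamma|\geq3$. Adding the two equations gives $2\equiv2e(D)\pmod 9$. In summary,
\begin{equation}\label{cong}
j(D)=1\Rightarrow e(D)\equiv0\pmod3,\qquad j(D)=2\Rightarrow e(D)\equiv1\pmod9.
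\end{equation}

A run is a maximal sequence of nonexceptional marked discs, each a third of the next. On passing from $D$ to the next disc of its run, $e(D)$ changes to $e(D)-2j(D)$. Consider the successive nonzero values of $j$ in a run. By \eqref{cong}, the value $1$ can only be followed by $2$. After the value $2$ we have $e\equiv6\pmod9$, so only $1$ can follow. After that $e\equiv4\pmod9$, and no nonzero value can follow. Thus a run accounts for at most $1+2+1=4$ elements of $A'$.

Any two of the sets $D\cap\Sigma$ are nested or disjoint, so at most $2|\Sigma|-1$ nonempty sets occur. The discs giving the same set form a chain, in which only the smallest can have two marked thirds. There are at most $|\Sigma|-1$ discs with two marked thirds, and each accounts for at most one element of $A'$. If $\Omega\subset\mathbb{Q}_3$, there are at most $7$ runs, and $|A'|\leq7\cdot4+3=31$. Otherwise $|\Sigma|\leq3$. There are then at most two further exceptional discs. They are consecutive, so they add at most one run, and each accounts for at most two elements. Hence $|A'|\leq6\cdot4+2+2\cdot2=30$.
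\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
For every $s\geq33$, we have $N(m,s)=\binom{m+1}{s}+O(m^{s-2})$ as $m\to\infty$.
\end{theorem}
\begin{proof}
The lower bound is \eqref{johnson}. For large $m$, it shows that a scheme of size $N(m,s)$ satisfies the hypothesis of Theorem \ref{large}, and hence is $Q$-polynomial. By Lemma \ref{adic}, its strength satisfies $1\leq\lfloor t/2\rfloor\leq s-2$. Thus $\binom{s-1}{\lfloor t/2\rfloor}\geq s-1$, and Corollary \ref{second} gives the upper bound.
\end{proof}

\section{Sharp bounds for strength 2 and 3}
We return to a $Q$-polynomial scheme, and identify $V\otimes V$ with the $m\times m$ matrices. Let $\Pi$ be the projection onto $S_2$, and $P_I$ the projection onto the multiples of the identity matrix $I$. The operator $\Pi+\frac m2P_I$ is fully symmetric. Moreover $\Pi^\Gamma=(1+mP_I)/2$, and $mP_I^\Gamma$ is the transposition of matrices. For a symmetric operator $G$ on $S_2$, put
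\[
\chi(G)=\langle(G^\Gamma)^2,P_2^\Gamma\rangle=\sum G_{ij,vu}\,G_{ij',v'u}\,(P_2)_{j'v,jv'},
\]
where the sum is over all indices.

\begin{lemma}\label{test}
Let $G$ be a symmetric operator on $S_2$ with $GP_2=0$ and $\tr G\neq0$. Then for $1\leq l<s$,
\[
\frac{(l+1)m_{l+1}}{m_l}\leq m+l-\frac{2l(\tr G)^2}{m\tr G^2+2(l-1)m^2\chi(G)/m_2}.
\]
\end{lemma}
\begin{proof}
Let $\psi\in U_l$ have norm $1$. By Lemma \ref{trP},
\[
\sum_u\|(1-P_{l+1})\xi_u\psi\|^2=m+l-\frac{(l+1)m_{l+1}}{m_l}.
\]
By the same lemma and $GP_2=0$, each operator $\sum_{i,j}G_{ij,vu}\partial_i\partial_j$ annihilates all the spaces $U_0,\ldots,U_s$. Hence
\[
\eta_u=\sum_{i,j,v}G_{ij,vu}\,\xi_i\xi_j\partial_v\psi
\]
is orthogonal to $U_{l+1}$, and the Leibniz rule gives
\begin{align*}
\sum_u(\xi_u\psi,\eta_u)&=2\sum G_{uj,vu}(\partial_j\psi,\partial_v\psi),\\
\sum_u\|\eta_u\|^2&=2\sum G_{ij,vu}G_{ij,v'u}(\partial_v\psi,\partial_{v'}\psi)\\
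&\quad+4\sum G_{ij,vu}G_{ij',v'u}(\partial_{j'}\partial_v\psi,\partial_j\partial_{v'}\psi).
\end{align*}
Average over an orthonormal basis of $U_l$. By Lemma \ref{trP}, the mean of $(\partial_j\psi,\partial_v\psi)$ is $l\delta_{jv}/m$, and that of $(\partial_{j'}\partial_v\psi,\partial_j\partial_{v'}\psi)$ is $l(l-1)(P_2)_{j'v,jv'}/m_2$. So the two sums have means
\[
\frac{2l\tr G}{m}\qquad\text{and}\qquad\frac{2l\tr G^2}{m}+\frac{4l(l-1)\chi(G)}{m_2}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{theorem}\label{three}
If a $Q$-polynomial scheme has strength $3$, then $m_i\leq\binom mi$ for $i\leq\min\{s,(m+3)/2\}$. In particular, $|X|\leq\sum_{i=0}^s\binom mi$ if $m\geq2s-3$.
\end{theorem}
\begin{proof}
Here $T_2=mP_I+c_2^*P_2$. Thus $G=\Pi+\frac m2P_I-T_2/c_2^*$ is fully symmetric, and has the form $G=(H_2-P_2)+gP_I$. Full symmetry gives $\tr G=(I,GI)=gm$, so $h_2-m_2=g(m-1)$. Put $e=g-1$, which is nonnegative by Lemma \ref{gap}. Then
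\[
\tr G^2=g(m+e),\quad\tr G^3=g(m+2e+e^2),\quad m_2=\tfrac12(m-1)(m-2e).
\]
Since $P_2=\Pi-G+eP_I$,
\[
\chi(G)=\tfrac12(\tr G^2+mg^2)-\tr G^3+\frac em\tr G^2=\frac{ge\,m_2}{m}.
\]
For $l<s$ with $2l-1\leq m$, Lemma \ref{test} now gives
\[
\frac{(l+1)m_{l+1}}{m_l}\leq m+l-\frac{2lm(1+e)}{m+(2l-1)e}\leq m-l.\qedhere
\]
\end{proof}

\begin{theorem}\label{two}
For every $s\geq3$ there is $m_0(s)$ with the following property. A $Q$-polynomial scheme of class $s$ with $m\geq m_0(s)$ and $a_1^*\notin\{0,c_2^*\}$ satisfies $|X|\leq\binom{m+1}{s}$, and equality holds only for $J(m+1,s)$.
\end{theorem}
\begin{proof}
Suppose $|X|\geq\binom{m+1}{s}$, and write $a=a_1^*$, $c=c_2^*$. Define symmetric matrices $C_u$ by $(C_u)_{vw}=|X|^{-1}\sum_xx_ux_vx_w$. They span $\varphi_2(W_1)$, and $(C_u,C_v)=a\delta_{uv}$. Let $P_C$ be the projection onto their span. Then $T_2=mP_I+aP_C+cP_2$. Let $Z=\Pi-P_I-P_C-P_2$, a projection of rank $z=h_2-m_2-m$. With $y=c/(a-c)$, the operator
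\[
G=\frac{T_2-c(\Pi+\frac m2P_I)}{a-c}=P_C-yZ+gP_I
\]
is fully symmetric. From $\tr G=gm$ we get $g=(m-yz)/(m-1)$.

We first prove $z=0$. By \eqref{johnson} and $m_i\leq h_i$, we have $n_s/m_s\leq1+s(s-1)/m+O(m^{-2})$. The first inequality of Theorem \ref{mult}, with $k=2$, then gives $z=O(1)$.

Each of $F=P_I,P_C,Z$ satisfies $\Tr F=(\tr F/m)I$. For $P_C$ this holds because $\sum_uC_u^2=aI$, and for $Z$ it then follows from Lemma \ref{trP}. If the $B_i$ form an orthonormal basis of the range of $F$, then $F^\Gamma(M)=\sum_iB_i\,{}^tM B_i$ and $\sum_iB_i^2=\Tr F$. So $F^\Gamma$ has operator norm at most $\tr F/m$, by the Cauchy--Schwarz inequality.

Assume $z\geq1$, and take $B$ of norm $1$ in the range of $Z$. Then
\[
|y|=|(B,GB)|=|(B,G^\Gamma B)|\leq1+\frac{|y|z}{m}+\frac{|g|}{m}.
\]
Hence $y$ and $g$ are $O(1)$. Let $Q=\Pi-P_2$, of rank $q=m+1+z$. We have $\|Q-G\|=O(1)$, and so $\|Q^\Gamma-Q\|=O(1)$. Both $Q$ and $Q^\Gamma$ have norm $\sqrt q$ and bounded operator norm. Therefore $\tr (Q^\Gamma)^3=q+O(\sqrt m)$, and
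\[
\chi(Q)=\tfrac12(q+q^2/m)-\tr(Q^\Gamma)^3=O(\sqrt m).
\]
Lemma \ref{test}, applied to $Q$, gives
\[
\frac{(l+1)m_{l+1}}{m_l}\leq m-l-\frac{2l(z+1)}{m}+O(m^{-3/2})\qquad(1\leq l<s).
\]
For large $m$ it follows that $m_i\leq\binom mi$ for all $i\le s$, and that
\[
m_s\leq\binom ms-(z+1)\binom m{s-2}+O(m^{s-5/2}).
\]
Thus $|X|\leq\binom{m+1}{s}-z\binom m{s-2}+O(m^{s-5/2})$, a contradiction. So $z=0$.

Next we use the Norton algebra \cite{CGS}, whose product on $V$ is $u*v=|X|^{-1}\sum_x(x,u)(x,v)x$. Put $\lambda=a/(m-1)$. As $z=0$, the full symmetry of $G$ says that
\[
(u*v,u'*v')+\lambda(u,v)(u',v')
\]
is symmetric in its four arguments. Hence $uv=u*v+\lambda(u,v)\mathbf 1$ makes $\mathcal{A}=\mathbb{R}\mathbf 1\oplus V$ a commutative associative algebra with unit $\mathbf 1$. Let $\tau(p)$ be the coefficient of $\mathbf 1$ in $p\in\mathcal{A}$. Since $\tau(p^2)>0$ for $p\neq0$, we have $\mathcal{A}\cong\mathbb{R}^{m+1}$ with coordinatewise multiplication. Since $\tr C_u=0$, the trace of multiplication by $p$ is $(m+1)\tau(p)$. So $V$ is the hyperplane of vectors with coordinate sum zero, and its inner product is a multiple of the standard one.

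For $x\in X$, equation \eqref{power} with $i=2$ gives $x*x=ax$, so $x^2=ax+\lambda m\mathbf 1$. The coordinates of $x$ therefore take two fixed values, and each occurs a fixed number of times. Thus $X$ is a family of $n$-subsets of an $(m+1)$-set with $s$ intersection numbers, and these numbers determine the relations. Taking complements if necessary, we have $s\leq n\leq(m+1)/2$.

Such a family has at most $\binom{m+1}{s}$ members \cite{RW}. In the case of equality it is either the family of all $n$-subsets or a nontrivial tight $2s$-design \cite[Section 5.3]{Delsarte}. Xiang \cite{Xiang} proved that there is no nontrivial tight $2s$-design with $s\geq3$. Hence $X$ consists of all $n$-subsets, and $n=s$.
\end{proof}

\section{Examples}
\begin{example}
The hypercube $H(m,2)$ has strength $3$ and $m_i=\binom mi$. It attains the bounds on the multiplicities in Lemma \ref{gap} and Theorem \ref{three}. The halved $(2s+1)$-cube has class $s$ and $2^{2s}=\sum_{i=0}^s\binom{2s+1}{i}$ vertices. So the bound on $|X|$ in Theorem \ref{three} is attained for every $s\geq2$.
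\end{example}

\begin{example}
The dual of the binary Golay code of length $23$ carries a $Q$-polynomial scheme of class $3$ with multiplicities $1,23,253,1771$. It also attains the bound in Theorem \ref{three}. Its $2048$ vertices exceed $\binom{24}{3}=2024$. Similarly, the $196560$ minimal vectors of the Leech lattice form a scheme of class $6$ with $m=24$, while $\binom{25}{6}=177100$. Hence $N(m,s)=\binom{m+1}{s}$ fails for some small parameters.
\end{example}

\end{document}
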